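\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\leak}{\mathrm{leak}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sc}{S_{\mathrm{coll}}}
\newcommand{\rc}{r_{\mathrm{coll}}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Security Bounds for Device-Independent Quantum Cryptography
with Two-Way Block Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Advantage distillation raises the noise tolerance of device-independent
quantum key distribution, but its security proofs assume collective attacks.
Here we remove this assumption. At the level of the general formalism, we
prove a finite-key bound for any two-way processing of randomly sampled
blocks of rounds. It holds for devices of any dimension, whether they run
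sequentially with memory or receive all their inputs at once. Its leading
term is the entropy of a block under collective attacks, and it gives keys of
linear length with exponentially small security parameter. The main tool is
an entropic de Finetti lemma that does not depend on the dimension; one
constant in it is not explicit. At the level of specific protocols, we show
analytically that a CHSH protocol tolerates depolarizing noise up to
$(5-3\sqrt2)/7\approx10.82\%$ against general attacks. The best previous
value known to us is $9.33\%$.
\end{abstract}

\section{Introduction}

Device-independent quantum key distribution (DIQKD) derives secrecy from a
Bell violation, without a model of the devices \cite{aci07,pir09}. This paper
is concerned with a cost of that generality: the usual reduction of general
attacks to collective attacks is lost.

Scarani and Renner \cite{SR08} analyzed a generic protocol in which each of
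$n$ blocks of $b$ rounds is turned into a raw key symbol $K$ by a public
discussion $M$. Against collective attacks, they found a key length of the
form
\begin{equation}\label{eq:old}
 n\Big[\min_\sigma S(K|ME^b)_{\sigma^{\otimes b}}-\delta\Big]
 -\leak-2\log(1/\eps_{\rm PA}) ,
\end{equation}
where $\sigma$ runs over the single-round states compatible with the observed
statistics. If the dimension is known, de Finetti theorems extend such bounds
to general attacks \cite{ren07,CKR09}. For lack of a dimension bound, the
device-independent result of \cite{SR08} was confined to collective attacks.

Security against general sequential attacks has since been established for
one-way protocols \cite{VV14}, with tight rates by entropy accumulation
\cite{DFR20,ADFRV18}. The highest tolerance to depolarizing noise that we know
of in this setting is $9.33\%$ \cite{tan22}. Advantage distillation, which
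has $b>1$, tolerates more, but has been analyzed for collective attacks
\cite{TLR20,SLT22,HTB24,BMB26}. The restriction matters: once announcements
depend on outputs, devices with memory can beat every collective attack
\cite{SW23}.

The closest work to ours is that of Sandfuchs and Renner \cite{SaRe26}. They
show that such announcements become harmless if only a random sample of the
rounds is kept, and so prove random postselection secure against general
attacks. Their sampling theorem starts from an entropy bound for one use of a
sequential device. If $b$ rounds are merged into one use, that bound must hold
for arbitrary memory inside the block, and it is no longer the quantity in
\eqref{eq:old}. Sampling was used earlier for \emph{parallel} devices, which
receive all inputs at once. There, the proofs either rely on the Magic Square
game \cite{JMS20,vid17}, or give a rate $\Omega(\eps^{192})$ for a security
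parameter $\tilde O(\eps)$ \cite{MD25}.

In this paper we prove that, with sampled blocks, a bound with the leading
term of \eqref{eq:old} holds for every $b$ and every block processing, against
both sequential and parallel attacks (Theorem~\ref{thm:main}). The two main
ingredients are a dimension-free de Finetti lemma and an accumulation bound
(Lemmas~\ref{lem:df} and~\ref{lem:acc}). We then compute the exact noise
threshold of a protocol with advantage distillation (Section~\ref{sec:chsh}).

\section{Basic definitions}

From here on, entropies are in nats. Hilbert spaces have finite but arbitrary
dimension, and powers of operators are taken on their supports. We write $T$
for the trace distance and $D(\tau\|\sigma)=\Tr\tau(\ln\tau-\ln\sigma)$. For a
system $K$ of dimension $|K|$, the conditional entropies $S(K|\cdot)$ of two
states at distance at most $t$ differ by at most \cite{win16}
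\begin{equation}\label{eq:chi}
 \chi(t)=2t\ln|K|+(1+t)\ln(1+t)-t\ln t .
\end{equation}
This function is increasing and concave.

\subsection{Definition of security}

A protocol is \emph{$\eps$-secure} against a class of attacks if each of them
satisfies
\[
 \Pr[\text{no abort, and the keys differ}]
 +\tfrac12\big\|\rho^{\rm pass}_{FE'}-\tau_F\otimes\rho^{\rm pass}_{E'}\big\|_1
 \le\eps .
\]
Here $F$ is Alice's final key, $\tau_F$ is uniform, $E'$ is Eve's system
together with the public data, and $\rho^{\rm pass}$ is the unnormalized state
without abort. This is the standard composable definition.

In each of $N$ rounds, Alice and Bob draw private independent inputs
$x\sim\mu_A$, $y\sim\mu_B$ and obtain outputs $a,a'$. The \emph{symbol}
$w=(x,y,a,a')$ takes $d\ge3$ values. The devices start in an arbitrary state
shared with Eve's system $E$, and they send nothing to Eve. We consider two
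classes of general attacks.
\begin{itemize}
\item \emph{Sequential.} The inputs are supplied round by round. In each round
the devices act locally. Between rounds they may undergo any joint operation,
which may depend on all earlier symbols.
\item \emph{Parallel.} Each device receives its $N$ inputs at once and
produces its $N$ outputs by one local measurement.
\end{itemize}
An attack yields a classical-quantum state $\rho_{W^NE}$. Both classes are
closed under \emph{filters}: for any operator $G$ on $E$, the normalized state
$G\rho G^\dagger$ comes from an attack of the same class, because $G$ can be
applied to the initial state.

Let $\cQ$ be the set of states $\sigma_{WE}$ obtained for $N=1$. It is closed
under mixtures and under channels on $E$. A \emph{collective} attack yields
$\sigma^{\otimes N}$ with $\sigma\in\cQ$.

\subsection{Description of the generic protocol}

A \emph{position} is a uniformly random element of $\{1,\dots,N\}$. Positions
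are drawn independently, with replacement, and in public.
\begin{enumerate}
\item \emph{Distribution and measurement:} Alice and Bob complete all $N$
rounds.
\item \emph{Parameter estimation:} They draw $m$ positions and reveal the
symbols there. They abort unless the empirical distribution lies in a fixed
convex set $\Gamma$.
\item \emph{Advantage distillation:} For each of $n$ blocks they draw a list
$I$ of $b$ positions. To the symbols there they apply a fixed \emph{block
map}, that is, any classical two-way protocol with fresh randomness. It
produces a transcript $M$, which includes any announced inputs, and private
values $K$ for Alice and $K'$ for Bob. All alphabets are finite. Data of
rounds that are not drawn are never revealed.
\item \emph{Error correction:} By a one-way or two-way exchange with
transcript $C$, Bob obtains a guess of $K^n$. The exchange ends with a
comparison of hash values, and they abort if these differ.
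\item \emph{Privacy amplification:} They hash $K^n$ to $\ell$ bits with a
function drawn from a strongly two-universal family, such as a random affine
map.
\end{enumerate}

\section{Security analysis}

\subsection{Security against general attacks}

For a classical-quantum state $\sigma_{WE}$, let $S_b(\sigma)$ be the entropy
$S(K|ME^b)$ after the block map acts on $\sigma^{\otimes b}$. Let $\Gamma_\xi$
be the set of distributions within distance $\xi$ of $\Gamma$. The leading
term of \eqref{eq:old} is
\[
 \Sc(\xi)=\inf\{S_b(\sigma):\ \sigma\in\cQ,\ \sigma_W\in\Gamma_\xi\},
\]
taken to be $\ln|K|$ if the set is empty. We put $\Lambda=\ln(3|K||M|)$, choose
$0<s\le1/(2\Lambda)$, and write $\alpha=1+s$ and $\beta=s/\alpha$. The class of
attacks enters only through the function
\[
 \eta(x)=\sqrt x\quad\text{(sequential)},\qquad
 \eta(x)=5(x\ln d)^{1/4}\quad\text{(parallel)} .
\]
The analysis has four parts.

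\begin{itemize}
\item \emph{Parameter estimation.} Given $W^N$, the test symbols are
independent samples from the type of $W^N$. Put
\begin{equation}\label{eq:xi}
 \xi=\sqrt{\frac{d\ln2+\ln(1/\eps_{\rm PE})}{2m}} .
\end{equation}
By Hoeffding's inequality and a union bound over the $2^d$ sets of symbols, the
probability that the test passes while the type is outside $\Gamma_\xi$ is at
most $\eps_{\rm PE}$. At this price we replace $\rho$ by its unnormalized
restriction $\tilde\rho$ to strings with type in $\Gamma_\xi$.

\item \emph{Calculation of the entropy.} Let $\tilde\rho_{e,k^j}$ be Eve's
unnormalized state when the public data of steps 2 and 3, for all $n$ blocks,
are $e$ and the first $j$ key symbols are $k^j$. Define
\begin{equation}\label{eq:Psi}
 \Psi_j=\min_{\sigma}\sum_{e,k^j}
 \Tr\big(\sigma_e^{-\beta/2}\tilde\rho_{e,k^j}\sigma_e^{-\beta/2}\big)^\alpha .
\end{equation}
The minimum is over families $\sigma_e\ge0$ of total trace one whose supports
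contain those of the $\tilde\rho_{e,k^j}$. Thus $-s^{-1}\ln\Psi_j$ is a
sandwiched conditional R\'enyi entropy. Fix $\gamma>0$ and let $L$ be the
constant of Lemma~\ref{lem:df}. Lemma~\ref{lem:acc} below gives
\begin{equation}\label{eq:acc}
 \Psi_n\le\exp\big(-sn\,[\Sc(\xi+\sqrt{\bar\eta})-\delta]\big),
\end{equation}
where
\begin{equation}\label{eq:delta}
\begin{aligned}
 \bar\eta&=\eta\big([2n\Lambda+(m+L)\ln d]/N\big),\\
 \delta&=\gamma+\sqrt{\bar\eta}\,\ln|K|+\chi(b\bar\eta)
   +2s\Lambda^2+\chi(7s\Lambda).
\end{aligned}
\end{equation}

\item \emph{Error correction.} A hash comparison on
$\lceil\log_2(1/\eps_{\rm EC})\rceil$ bits lets different keys pass with
probability at most $\eps_{\rm EC}$. As in \cite{SR08}, we set
$\leak=\ln(|C|\,p_{\max})$, where $p_{\max}$ is the largest probability of a
transcript given the data of Alice and Bob. Revealing $C$ multiplies $\Psi_n$
by at most $e^{s\,\leak}$. To see this, use the family $\sigma_e/|C|$. A term
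$\Tr\omega^\alpha$ of \eqref{eq:Psi} becomes $|C|^s\sum_c\Tr\omega_c^\alpha$,
with $\sum_c\omega_c=\omega$ and $\omega_c\le p_{\max}\omega$. By operator
monotonicity, $\Tr\omega_c^\alpha\le p_{\max}^s\Tr\omega_c\omega^s$. Restricting
to runs without abort only removes terms.

\item \emph{Privacy amplification.} By Dupuis' theorem \cite{dup23}, if the sum
\eqref{eq:Psi} of a classical-quantum state equals $\Psi$ and $1<\alpha\le2$,
then hashing to $\ell$ bits leaves a trace distance of at most
$(2^{s\ell}\Psi)^{1/\alpha}$ from a perfect key. Both sides scale linearly with
the state, so it need not be normalized.
\end{itemize}
Together, the four parts give our main result.

\begin{theorem}\label{thm:main}
Fix $d$, the block map and $\gamma>0$. There is an integer $L$, depending only
on these, such that for all $N,m,n$ and $0<s\le1/(2\Lambda)$ the protocol is
$(\eps_{\rm PE}+\eps_{\rm EC}+\eps_{\rm PA})$-secure against sequential,
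respectively parallel, attacks whenever
\begin{equation}\label{eq:main}
 \ell\ln2\le n\big[\Sc(\xi+\sqrt{\bar\eta})-\delta\big]-\leak
 -\Big(1+\frac1s\Big)\ln\frac1{\eps_{\rm PA}} .
\end{equation}
Here $\xi$, $\bar\eta$ and $\delta$ are given by \eqref{eq:xi} and
\eqref{eq:delta}. For $b=1$ one may take $L=\gamma=0$.
\end{theorem}

The rest of this section proves \eqref{eq:acc}.

\subsection{Reduction of one block to a collective attack}

We say that a classical-quantum state $\nu_{W^NE}$ has \emph{cost} $u$ if
$\nu\le e^u\rho$ for the state $\rho$ of some attack in the class considered.
Suppose that, for weights $0\le P_z(w^N)\le p_z$ and operators $G_z$ on $E$,
\[
 q_z\nu^z=\sum_{w^N}P_z(w^N)\,|w^N\rangle\langle w^N|\otimes
 G_z\nu_{w^N}G_z^\dagger ,
\]
where the $\nu^z$ are states and $\sum_zq_z=1$. Put
$g_z=\Tr G_z\rho_EG_z^\dagger$. Comparison with the attack filtered by $G_z$
shows that $\nu^z$ has cost $u_z=u+\ln(p_zg_z/q_z)$. By concavity,
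\begin{equation}\label{eq:cost}
 \sum_zq_zu_z\le u+\ln\sum_zp_zg_z .
\end{equation}

\paragraph{A lemma on sufficiency.}
We need two approximate forms of Petz's theorem on equality in data processing
\cite{petz}. The interpolation argument follows \cite{JRSWW}.

\begin{lemma}\label{lem:petz}
Let $\tau,\sigma\ge0$, with the support of $\tau$ inside that of $\sigma$. Let
$\hat\tau,\hat\sigma$ be their images under a channel with Stinespring isometry
$V$, and let $\Delta=D(\tau\|\sigma)-D(\hat\tau\|\hat\sigma)$.

(a) If $\Tr\tau=1$ and the channel is a partial trace, then
$\inf_tT(\tau,G_t\sigma G_t^\dagger)\le\sqrt\Delta$, where
$G_t=\hat\tau^{1/2+\ii t}\hat\sigma^{-1/2-\ii t}$.

(b) Consider a sequence of such data in which $\sigma$ is an invertible state,
$\kappa\sigma\le\tau\le\sigma$ for a fixed $\kappa>0$, and $\Delta\to0$. Then for
every real $t$,
\[
 \big\|(\hat\tau^{\ii t}\hat\sigma^{-\ii t}V-V\tau^{\ii t}\sigma^{-\ii t})
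 \sigma^{1/2}\big\|_2\to0 .
\]
\end{lemma}

\begin{proof}
The function $f(z)=\Tr[\tau^{1-z}V^\dagger\hat\tau^z\hat\sigma^{-z}V\sigma^z]$ is
entire and bounded on vertical strips, with $f(0)=\Tr\tau$ and $f'(0)=-\Delta$.
On $\Re z=0$ we have $|f|\le\Tr\tau$. On $\Re z=\frac12$ the same follows from
Cauchy--Schwarz, since $\|\hat\tau^z\hat\sigma^{-z}V\sigma^z\|_2^2=\Tr\tau$. So it
holds between these lines.

(a) Let $\theta=\inf_t[1-\Re f(\frac12+\ii t)]$. The maximum principle gives
$1-\Re f(z)\ge2\theta\,\Re z$ on the strip, hence $\Delta\ge2\theta$. The number
$f(\frac12+\ii t)$ is the inner product of purifications of $\tau$ and
$G_t\sigma G_t^\dagger$. The trace distance of these states is therefore at most
$\sqrt{2-2\Re f}$.

(b) On $|\Re z|\le\frac12$ we have $|f|\le1/\kappa$, because
$\hat\tau^z\hat\sigma^{-z}$ and $\sigma^z\tau^{-z}$ have norm at most
$\kappa^{-1/2}$. By Montel's theorem every subsequence has a further one that
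converges on the open strip. Its limit has $f'(0)=0$, and $|f(z)|\le f(0)$ for
$\Re z\ge0$. This limit is constant: a leading term $cz^k$ with $k\ge2$ would be
positive along some ray in the closed right half-plane. Hence
$f(\ii t)-\Tr\tau\to0$. With $U=\tau^{\ii t}\sigma^{-\ii t}$ and $\hat U$ defined
likewise, this says that $\|(\hat UV-VU)U^\dagger\tau^{1/2}\|_2\to0$. Finally,
$U^\dagger\tau U=\sigma^{\ii t}\tau\sigma^{-\ii t}\ge\kappa\sigma$. \qed
\end{proof}

\paragraph{A random round.}
Let $\nu^{(1)}$ be the state of $W_i$ and $iE$ for a position $i$, which is given
to Eve.

\begin{lemma}\label{lem:round}
If $\nu$ has cost $u$, then $T(\nu^{(1)},\cQ)\le\eta(u/N)$.
\end{lemma}

\begin{proof}
\emph{Sequential attacks.} The numbers
$D_i=D(\nu_{W_1\dots W_iE}\|\rho_{W_1\dots W_iE})$ are nondecreasing and lie in
$[0,u]$. Apply Lemma~\ref{lem:petz}(a) to the trace over $W_i$. The operator
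$G_t$ is a filter on $E$ controlled by the history $W_1\dots W_{i-1}$. Given a
history, round $i$ of $\rho$ is in $\cQ$, and it stays so after filtering. So
$T(\nu_{W_iE},\cQ)\le\sqrt{D_i-D_{i-1}}$. The average over $i$ is at most
$\sqrt{u/N}$.

\emph{Parallel attacks, product events.} First let $\nu$ be $\rho$ conditioned
on an event $\Omega_A\times\Omega_B$ of probability $e^{-u}$, where $\Omega_A$
concerns Alice's data and $\Omega_B$ Bob's. We use the embedding argument of
\cite{CS14,JPY14}. Purify the state, the choice of inputs and the measurements.
This gives a vector $\psi$ on $F_AF_BE$, where $F_A$ and $F_B$ contain the local
inputs and outputs. Let $\phi=e^{u/2}\Pi_A\Pi_B\psi$ be its projection on the
event. After Alice's inputs are measured,
$\phi_{X^NF_BE}\le e^u\mu_A^{\otimes N}\otimes\Pi_B\psi_{F_BE}\Pi_B$. Therefore
$D(\phi_{X^NF_BE}\|\mu_A^{\otimes N}\otimes\phi_{F_BE})\le u$. By strong
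subadditivity, the numbers
$\Delta_i=D(\phi_{X_iF_BE}\|\mu_A\otimes\phi_{F_BE})$ sum to at most $u$.

Let $P_x$ project on $X_i=x$. The root fidelity of two states is at least
$e^{-D/2}$, so Uhlmann's theorem gives unitaries $U_x$ on $F_A$ with
$\sum_x\|\sqrt{\mu_A(x)}U_x\phi-P_x\phi\|^2\le\Delta_i$. Define
$P'_y,U'_y,\Delta_i'$ in the same way for Bob. Alice's operators commute with
Bob's, so by the triangle inequality
\[
 \Big(\sum_{x,y}\big\|\sqrt{\mu_A(x)\mu_B(y)}\,U_xU'_y\phi-P_xP'_y\phi\big\|^2
 \Big)^{1/2}\le\sqrt{\Delta_i}+\sqrt{\Delta'_i} .
\]
Sharing $\phi$, applying $U_x$ and $U'_y$, and reading the $i$-th outputs is a
single-round attack. Hence $T(\nu^{(1)},\cQ)\le2\sqrt{u/N}$.

\emph{Parallel attacks, any $\nu$.} We may assume $0<u\le N$. Let $Z_j$ consist
of $j$ positions and the symbols there, and put
$r=\lceil\frac12\sqrt{uN/\ln d}\,\rceil$. The numbers
$D(\nu_{Z_jE}\|\rho_{Z_jE})$ lie in $[0,u]$, so the increment from $j$ to $j+1$
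is at most $u/r$ for some $j<r$. By Lemma~\ref{lem:petz}(a), $\nu_{Z_{j+1}E}$ is
within $\sqrt{u/r}$ of the set of states $G\rho_{Z_{j+1}E}G^\dagger$, where
$G=\bigoplus_zG_z$ is controlled by $Z_j$ and $\|G_z\|^2\le e^u$. Given $Z_j=z$,
such a state is a random round of a filtered attack conditioned on a product
event. By \eqref{eq:cost}, applied to $\rho$ with $p_z=N^{-j}$, the mean cost of
this conditioning is at most $u+j\ln d$. The previous case and concavity give
\[
 T(\nu^{(1)},\cQ)\le\sqrt{u/r}+2\sqrt{(u+j\ln d)/N}
 \le(2+2\sqrt2)\,(u\ln d/N)^{1/4},
\]
which is at most $\eta(u/N)$. \qed
\end{proof}

\paragraph{A de Finetti lemma without dimension.}
The next lemma compares a block with independent copies of a round. Its first
step is the conditioning argument of information-theoretic de Finetti theorems
\cite{BH13}. The later steps are modelled on the central decomposition of
symmetric states \cite{sto69}. We compare only entropies, and do not claim that
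the states are close in trace distance.

\begin{lemma}\label{lem:df}
Fix $d$, the block map and $\gamma>0$. There is an $L$ such that the following
holds for every $N$ and every classical-quantum state $\nu_{W^NE}$. There are a
register $Z$, consisting of $j\le L$ positions and noisy copies of the symbols
there, and operators $G_{c,z}$ on $E$ with $\sum_cG_{c,z}^\dagger G_{c,z}=1$, such
that a sampled block satisfies
\[
 S(K|MIE)_\nu\ge\sum_c\pi_c\,S_b(\sigma_c)-\gamma .
\]
Here $\pi_c$ is the probability of outcome $c$ when Eve, given $Z=z$, applies the
instrument $\{G_{c,z}\}_c$. The state $\sigma_c$ is that of $W_i$ and $iZE$ given
$c$, for a fresh position $i$.
\end{lemma}

\begin{proof}
For $b=1$ this is trivial, with $L=\gamma=0$. Let $b\ge2$. Replace each sampled
symbol, independently with probability $\kappa d$, by a uniform one, where
$\kappa>0$ satisfies $\chi(b\kappa d)\le\gamma/4$. This changes each side by at
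most $\gamma/4$. All sampled symbols below are noisy.

Suppose that the lemma fails, and take a counterexample for each $L$. Limits
refer to $L\to\infty$ along subsequences, and bounds are uniform in $L$. It
suffices to find $Z$ and instruments such that
\begin{equation}\label{eq:goal}
 S(K|MIZE)-\sum_c\pi_cS_b(\sigma_c)\to0 .
\end{equation}

\emph{Step 1: conditional independence.} Let $s_j$ be the entropy of a sampled
symbol given its position, $E$, and $j$ other positions with their symbols. The
$s_j$ are nonincreasing and lie in $[0,\ln d]$. So $s_j-s_{j+b}\le(b\ln d)/L$ for
some $j\le L$, and this $j$ defines $Z$. If $W_1,\dots,W_b$ now denote the symbols
of the block, then
\begin{equation}\label{eq:cmi}
 S(W_l|IZE)-S(W_l|W_1\dots W_{l-1}IZE)=s_j-s_{j+l-1}\to0 .
\end{equation}
Let $\omega$ be the state of $ZE$. We work on its support; the instrument will be
extended arbitrarily outside. Let $\omega_{w_1\dots w_l}$ be the unnormalized
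state of $ZE$ for the symbols $w_1,\dots,w_l$, as a function of their positions.
Because of the noise, $\kappa^b\omega\le\omega_{w_1\dots w_l}\le\omega$. All
operators built below are block diagonal in $Z$.

\emph{Step 2: different positions commute.} For operators that depend on the
positions, write $A\approx B$ if $\Ex\|(A-B)\omega^{1/2}\|_2^2\to0$, where $\Ex$
averages over positions. Call $A$ \emph{regular} if $\omega^zA\omega^{-z}$ is
bounded for $|\Re z|\le\frac12$. The relation $\approx$ is preserved by bounded
factors on the left, by regular factors on the right, by averaging over a
position, and by $\theta_t(A)=\omega^{\ii t}A\omega^{-\ii t}$.

For a symbol or a list of symbols $w$, define the unitary
$u_w(t)=\omega_w^{\ii t}\omega^{-\ii t}$. It satisfies
\begin{equation}\label{eq:cocycle}
 u_w(t+t')=u_w(t)\,\theta_t(u_w(t')) .
\end{equation}
It and its adjoint are regular, since operator monotonicity gives
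\begin{equation}\label{eq:heinz}
 \|\omega_w^z\omega^{-z}\|\le\kappa^{-b/2}\qquad(|\Re z|\le\tfrac12).
\end{equation}
Apply Lemma~\ref{lem:petz}(b) to $\tau=\bigoplus_{w_l}\omega_{w_1\dots w_l}$,
$\sigma=\bigoplus_{w_l}\omega_{w_l}$ and the trace over $w_l$, with the positions
kept as a classical register. The gaps $\Delta$ are nonnegative, and their sum
over $w_1,\dots,w_{l-1}$ is \eqref{eq:cmi}. We get
$u_{w_1\dots w_{l-1}}(t)\approx u_{w_1\dots w_l}(t)u_{w_l}(t)^\dagger$, and so
\begin{equation}\label{eq:fact}
 u_{w_1\dots w_l}(t)\approx u_{w_1}(t)\cdots u_{w_l}(t)\qquad(l\le b).
\end{equation}
Write $u=u_{w_1}$ and $v=u_{w_2}$, which belong to independent positions.
Exchanging the two samples in \eqref{eq:fact} gives $u(t)v(t)\approx v(t)u(t)$.
Applying \eqref{eq:cocycle} to $u$, $v$ and $u_{w_1w_2}$ gives
\[
 u(t)\,\theta_t(u(t'))\,v(t)\,\theta_t(v(t'))\approx
 u(t)\,v(t)\,\theta_t(u(t'))\,\theta_t(v(t')) .
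\]
Thus, up to $\approx$, $v(t)$ commutes with $\theta_t(u(t'))$, and hence with
$u(t+t')$ for all $t,t'$.

A \emph{word} $O$ is a fixed product of factors $u_w(t)$ and $u_w(t)^\dagger$, with
various $w$ and $t$, all at one position. Let $\bar O=\Ex\,O$. We have shown that
words at independent positions commute up to $\approx$. It follows that $\bar O$
commutes, up to $\approx$, with every word and every averaged word.

\emph{Step 3: Eve can measure the averaged words gently.} Let $X$ be the real or
imaginary part of some $\bar O$, and let $\tau=\omega_w$ for a single symbol. By
\eqref{eq:heinz} and regularity, $f(z)=\Ex\Tr[\tau^{1-z}X\tau^zX]$ is bounded on
$|\Re z|\le1$. By \eqref{eq:cocycle}, $\theta_t$ maps words to words. So $X$
commutes up to $\approx$ with
$\tau^{\ii t}X\tau^{-\ii t}=u_w(t)\theta_t(X)u_w(t)^\dagger$, which gives
$f(\ii t)-f(-\ii t)\to0$. By Vitali's theorem, $f(\frac12)-f(-\frac12)\to0$. On
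the real axis $f$ is convex and symmetric about $\frac12$, so
$f(-\frac12)\ge f(0)\ge f(\frac12)$. Hence
\begin{equation}\label{eq:gentle}
 \Ex\,\|[X,\omega_w^{1/2}]\|_2^2=2f(0)-2f(\tfrac12)\to0 .
\end{equation}

Fix finitely many words and $\epsilon>0$. Let $X_1,\dots,X_k$ be the real and
imaginary parts of their averages. Take finitely many continuous real functions
$g_a$ on $[-1,1]$, each supported in an interval of length $\epsilon$, with
$\sum_ag_a^2=1$. Eve's instrument is $G_c=g_{c_k}(X_k)\cdots g_{c_1}(X_1)$. It
satisfies $\sum_cG_c^\dagger G_c=\sum_cG_cG_c^\dagger=1$. By polynomial
approximation, \eqref{eq:gentle} holds with $G_c$ in place of $X$. Therefore
$\Ex\|\sum_cG_c\omega_wG_c^\dagger-\omega_w\|_1\to0$. By continuity \eqref{eq:chi}
and data processing, the instrument changes Eve's entropy about one sampled
symbol by $o(1)$.

We can thus apply Lemma~\ref{lem:petz}(b) to $\omega_w$, $\omega$ and the
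instrument. It gives $\hat u_w(t)V\approx Vu_w(t)$, and by regularity
$\hat OV\approx VO$ for every word. Here hats refer to the states after the
instrument. Let $\langle O\rangle_c$ be the expectation of $\hat O$ given the
outcome $c$, averaged over the position. Then
\[
 \pi_c\langle O\rangle_c=\Tr[\omega\,G_c^\dagger G_c\bar O]+o(1).
\]
The $X_a$ commute up to $\approx$. So, along a subsequence, the expectations in
$\omega$ of all products of continuous functions of the individual $X_a$ converge
to integrals against one probability measure on $[-1,1]^k$. In this limit
$G_c^\dagger G_c$ becomes a function supported in a cube of side $\epsilon$. On
that cube each chosen $\bar O$ is constant up to $O(\epsilon)$. For any $b$ of the
chosen words we conclude that
\begin{equation}\label{eq:prod}
 \limsup\Big|\Tr[\omega\,\bar O_1\cdots\bar O_b]
 -\sum_c\pi_c\prod_{l=1}^b\langle O_l\rangle_c\Big|=O(b\epsilon).
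\end{equation}

\emph{Step 4: the moments agree.} Now let $w$ range over lists of $b$ symbols. We
compare two ensembles: Eve's states for the actual block, and her states in
$\bigoplus_c\pi_c\sigma_c^{\otimes b}$. In both, the positions are part of her
system. Write either one as $\{\omega_w\}$, with sum $\omega$; both satisfy
\eqref{eq:heinz}. A \emph{moment} of an ensemble is
\[
 \Phi(z)=\Tr\big[\omega_{w^1}^{z_1}\omega^{z_2}\cdots
 \omega_{w^r}^{z_{2r-1}}\omega^{z_{2r}}\big],\qquad\textstyle\sum_kz_k=1 .
\]
If $\Re z=(0,\dots,0,1)$, then by \eqref{eq:cocycle} $\Phi$ is the expectation of a
product of factors $u_w(t)$ and $u_w(t)^\dagger$. For the actual block we factorize
these by \eqref{eq:fact} and sort them by position. The moment becomes
$\Tr[\omega\bar O_1\cdots\bar O_b]+o(1)$. The same moment of the second ensemble
is $\sum_c\pi_c\prod_l\langle O_l\rangle_c$. By \eqref{eq:prod} and a diagonal
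argument, we can choose the subsequence and the instruments so that the
difference tends to zero for all such moments with rational $\Im z$.

Consider next the set of $z$ with $\Re z_k=p_k+a_k-a_{k-1}$, where $p_k>0$,
$\sum_kp_k=1$, $|a_k|<\frac12$ and $a_0=a_{2r}$. It is convex and open in the
hyperplane $\sum_kz_k=1$. On it $|\Phi|\le\kappa^{-br}$, by \eqref{eq:heinz} and
H\"older's inequality with exponents $1/p_k$. It contains the points with the
following real parts:
\begin{itemize}
\item $(0,\dots,0,1)$: take $p_k=\frac1{4r}$ and $a_k=-\frac k{4r}$ for $k<2r$, and
$a_{2r}=0$;
\item $(1,\frac1r-1,\dots,1,\frac1r-1)$: take $p_k=\frac1{2r}$ and
$a_k=(-1)^{k+1}(\frac12-\frac1{4r})$.
\end{itemize}
By Montel's theorem and the identity theorem, the differences of moments tend to
zero on the whole set.

\emph{Step 5: the moments determine the entropy.} Let $A=\sum_wq_w\omega_w$ with
fixed $q_w\in[0,1]$. Put $B=1-\omega^{-1/2}A\omega^{-1/2}$ and
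$R_y=\omega(\omega+y)^{-1}$. Then $0\le B\le1$ and
$\det(1-BR_y)=\det(A+y)/\det(\omega+y)$. Integrating
$-\ln\det(1-BR_y)-\Tr BR_y$ over $y>0$ gives
\[
 D(A\|\omega)+1-\Tr A=\sum_{r\ge2}\frac1r\int_0^\infty\Tr(BR_y)^r\,dy .
\]
The $r$-th integral lies between $0$ and $\int\Tr R_y^r\,dy=1/(r-1)$. The series
therefore converges uniformly over all ensembles. Write
$R_y=(\omega/y)^{1/r}\varphi(\ln(\omega/y))$, where
$\varphi(x)=e^{-x/r}/(1+e^{-x})$ is a Schwartz function. Fourier transformation of
$\varphi$ turns the $r$-th integral into
\[
 \int_{t_1+\dots+t_r=0}k_r(t)\,
 \Tr\big[B\omega^{1/r+\ii t_1}\cdots B\omega^{1/r+\ii t_r}\big]\,dt ,
\]
with an integrable $k_r$ that depends only on $r$. Since
$B=\sum_w(1-q_w)\omega^{-1/2}\omega_w\omega^{-1/2}$, the trace is a fixed linear
combination of moments with real parts $(1,\frac1r-1,\dots)$. By Step 4 and
dominated convergence, $D(A\|\omega)-\Tr A$ differs by $o(1)$ between the two
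ensembles.

Finally, let $A_{km}$ be Eve's unnormalized state for $K=k$ and $M=m$, and let
$A_m=\sum_kA_{km}$. These operators have the above form. Her entropy about $K$
given $M$ is $\sum_mD(A_m\|\omega)-\sum_{k,m}D(A_{km}\|\omega)$, in which the terms
$\Tr A$ cancel. This proves \eqref{eq:goal}. \qed
\end{proof}

\begin{lemma}\label{lem:block}
Let $\nu$ have cost $u$ and be supported on strings with type in $\Gamma_\xi$. Put
$\eta_u=\eta((u+L\ln d)/N)$. Then for every $\zeta>0$,
\[
 S(K|MIE)_\nu\ge\Sc(\xi+\zeta)-\gamma-(\eta_u/\zeta)\ln|K|-\chi(b\eta_u).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:df} and put $t_c=T(\sigma_c,\cQ)$. By \eqref{eq:cost} with
$p_z=N^{-j}$, the states conditioned on $(c,z)$ have mean cost at most $u+L\ln d$.
Lemma~\ref{lem:round} and concavity give $\sum_c\pi_ct_c\le\eta_u$. The
distribution of $W$ in $\sigma_c$ is a mixture of types in $\Gamma_\xi$, so it lies
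in $\Gamma_\xi$. Hence
\[
 S_b(\sigma_c)\ge\Sc(\xi+\zeta)-(t_c/\zeta)\ln|K|-\chi(bt_c).
\]
Indeed, for $t_c<\zeta$ this follows from \eqref{eq:chi}, and otherwise the right
side is not positive. It remains to average over $c$. \qed
\end{proof}

\subsection{Accumulation of the entropy}

We add one key symbol at a time. As in the chain rule of \cite{DFR20}, the
increment is an entropy in a tilted state. The difficulty is that this tilt depends
on the positions and the transcript of the block being added. We show that it can
be replaced, up to an error $O(s)$ in trace distance, by a filter that depends only
on the other data.

\begin{lemma}\label{lem:acc}
The bound \eqref{eq:acc} holds for every attack in the class considered.
\end{lemma}

\begin{proof}
We use two known facts. First \cite[Appendix~B]{DFR20}, a classical-quantum state
$\{\tau_k\}$ with $\tau=\sum_k\tau_k$ satisfies, for our range of $s$,
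\begin{equation}\label{eq:cont}
 -\frac1s\ln\sum_k\Tr\big(\tau^{-\beta/2}\tau_k\tau^{-\beta/2}\big)^\alpha
 \ge\sum_kS(\tau_k)-S(\tau)-2s\Lambda^2,
\end{equation}
where $S(A)=-\Tr A\ln A$. Second, for $0\le Y\le X$ one has
$\|X-Y\|_\alpha^\alpha\le\Tr X^\alpha-\Tr Y^\alpha$ \cite{mcc67} and
$\|X^\alpha-Y^\alpha\|_1\le3\|X\|_\alpha^s\|X-Y\|_\alpha$ \cite{ric15}. Put
$y=s\Lambda$. Since $y^{1/\alpha}\le s^{-s}y\le\frac32y$, it follows that
\begin{equation}\label{eq:mazur}
 \Tr Y^\alpha\ge e^{-y}\Tr X^\alpha\quad\Longrightarrow\quad
 T\Big(\frac{X^\alpha}{\Tr X^\alpha},\frac{Y^\alpha}{\Tr Y^\alpha}\Big)\le3y .
\end{equation}

We have $1\ge\Psi_0\ge\dots\ge\Psi_n$. We may assume $\Psi_n>|K|^{-sn}$, as otherwise
\eqref{eq:acc} holds. Fix $j$. Split the public data as $e=(o,v)$, where
$v=(I_j,M_j)$. These take $n_v=N^b|M|$ and $n_o=(Nd)^mn_v^{n-1}$ values. Put
$z=(o,k^{j-1})$, and let $k$ be the value of $K_j$. We write $\tilde\rho_{z,v,k}$ for
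Eve's states, and omit an index to sum over it.

\emph{The increment.} Let $A_{z,v}$ be the row of operators
$(\tilde\rho_{z,v,k}^{1/2})_k$. For a family $\sigma$ put
\[
 R[\sigma]=\bigoplus_{z,v}A_{z,v}^\dagger\,\sigma_{o,v}^{-\beta}A_{z,v},
\]
and let $\cK$ be the pinching with respect to $k$. The sums minimized in
$\Psi_{j-1}$ and $\Psi_j$ are $\Tr R[\sigma]^\alpha$ and $\Tr\cK(R[\sigma])^\alpha$.
Let $\sigma$ be optimal for $\Psi_{j-1}$, and put $R_1=R[\sigma]$ and
$\tau=R_1^\alpha/\Psi_{j-1}$. Apply \eqref{eq:cont} to
$\tau_k=\tau^{1/2}P_k\tau^{1/2}$, where the $P_k$ are the projectors of $\cK$. This
gives
\begin{equation}\label{eq:step}
 -\frac1s\ln\frac{\Psi_j}{\Psi_{j-1}}\ge J(\tau)-2s\Lambda^2,\qquad
 J(\tau)=S(\cK(\tau))-S(\tau).
\end{equation}
Note that $-J$ is the conditional entropy of a coherent copy of $k$. So $J$ obeys the
continuity bound \eqref{eq:chi}.

\emph{Removing the dependence on $v$.} Define
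\begin{gather*}
 \sigma_o=\sum_v\sigma_{o,v}+\rho_E/n_o,\qquad
 \omega_z=\sigma_o^{-\beta/2}\tilde\rho_z\sigma_o^{-\beta/2},\\
 R_2=R[\sigma_{o,v}+\sigma_o/n_v],\qquad R_3=R[\sigma_o/n_v],\\
 \Theta=\bigoplus_{z,v}A_{z,v}^\dagger\,\sigma_o^{-\beta/2}\omega_z^s\,
 \sigma_o^{-\beta/2}A_{z,v},\qquad\Xi=\Tr\Theta=\sum_z\Tr\omega_z^\alpha .
\end{gather*}
Operator monotonicity gives $R_2\le R_1$ and $R_2\le R_3$. The positions $I_j$ are
uniform and independent of $z$ and $E$, so $\tilde\rho_{z,v}\le N^{-b}\tilde\rho_z$.
With the identity $(B^\dagger B)^\alpha=B^\dagger(BB^\dagger)^sB$, this gives
$R_3^\alpha\le|M|^s\Theta$. The family in $R_2$ has total trace $3$, so
$\Psi_{j-1}\le3^s\Tr R_2^\alpha$ by optimality. Data processing for the sandwiched
divergence \cite{FL13}, applied to the trace over $v$, together with
$\sigma_o\ge\sum_v\sigma_{o,v}$, gives $\Xi\le\Psi_{j-1}$. In summary,
\begin{equation}\label{eq:chain}
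 3^{-s}\Psi_{j-1}\le\Tr R_2^\alpha\le\Tr R_3^\alpha\le|M|^s\,\Xi
 \le|M|^s\Psi_{j-1}.
\end{equation}
We apply \eqref{eq:mazur} to $R_2\le R_1$ and to $R_2\le R_3$. Moreover
$\Theta/\Xi\ge e^{-y}R_3^\alpha/\Tr R_3^\alpha$, so these two states are at distance at
most $y$. Hence $T(\tau,\Theta/\Xi)\le7y$ and
\begin{equation}\label{eq:J}
 J(\tau)\ge J(\Theta/\Xi)-\chi(7s\Lambda).
\end{equation}

\emph{The cost of the filter.} Put $G_z=\Xi^{-1/2}\omega_z^{s/2}\sigma_o^{-\beta/2}$.
The operators $\Theta/\Xi$ and $\cK(\Theta/\Xi)$ have the same nonzero spectra as
$\bigoplus G_z\tilde\rho_{z,v}G_z^\dagger$ and
$\bigoplus G_z\tilde\rho_{z,v,k}G_z^\dagger$. Given $W^N$, block $j$ is independent of
$z$. Therefore
\[
 J(\Theta/\Xi)=\sum_zq_z\,S(K|MIE)_{\nu^z},
\]
where $q_z\nu^z$ is built from $\rho$ as in \eqref{eq:cost}. The weight $P_z(w^N)$ is
the probability of $z$ given $w^N$ if the type of $w^N$ is in $\Gamma_\xi$, and zero
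otherwise. It is at most $p_z=N^{-m-b(n-1)}$.

Since $\sigma_o\ge\rho_E/n_o$, H\"older's inequality gives
\[
 g_z\le\Xi^{-1}(\Tr\omega_z^\alpha)^\beta\,
 \big\|\rho_E^{1/2}\sigma_o^{-\beta}\rho_E^{1/2}\big\|_\alpha
 \le\Xi^{-1}(\Tr\omega_z^\alpha)^\beta\,n_o^\beta .
\]
There are at most $n_o|K|^{n-1}$ values of $z$. By concavity of $x^\beta$,
\[
 \sum_zp_zg_z\le d^m(|K||M|)^{n-1}\,\Xi^{-1/\alpha}.
\]
By \eqref{eq:chain}, $\Xi\ge e^{-y}|K|^{-sn}$. So the mean cost of the $\nu^z$ is at
most $m\ln d+2n\Lambda$.

The loss in Lemma~\ref{lem:block} is increasing and concave in $u$. With
$\zeta=\sqrt{\bar\eta}$, that lemma, \eqref{eq:step} and \eqref{eq:J} give
$-s^{-1}\ln(\Psi_j/\Psi_{j-1})\ge\Sc(\xi+\sqrt{\bar\eta})-\delta$. Summing over $j$
proves \eqref{eq:acc}. \qed
\end{proof}

\section{Computing security bounds}

\subsection{Summary of the previous section}

To use \eqref{eq:main} one needs only a bound on $\Sc$, that is, an analysis of
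collective attacks. The corrections are of three kinds:
\begin{itemize}
\item Those in $\xi$ and $s$ are statistical. For fixed $\eps$, with $m=n$ and $s$ of
order $n^{-1/2}$, they are $O(n^{-1/2}\ln n)$ per block.
\item Those in $\bar\eta$ are controlled by the sampled fraction of the rounds. Some
loss of this kind is needed in view of \cite{SW23}.
\item The constant $L$ enters only through $L/N$. It does not depend on the devices,
their dimension or $\eps$. For $b\ge2$ our proof does not give its value, so it does
not say how large $N$ must be.
\end{itemize}
Suppose that the honest devices produce independent symbols with distribution
$\lambda$. The asymptotic rate per block given by \eqref{eq:old} is
\[
 \rc=\lim_{\xi\downarrow0}\ \inf\{S_b(\sigma):\sigma\in\cQ,\
 T(\sigma_W,\lambda)\le\xi\}-H(K|K'M)_{\lambda^{\otimes b}} .
\]

\begin{corollary}\label{cor:lift}
Let $0<r<\rc$. There are $\theta,c>0$ such that, for all large $N$, the protocol with
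$m=n=\lfloor\theta N\rfloor$ produces at least $nr$ nats of key and is
$e^{-cN}$-secure against sequential and parallel attacks. With honest devices, its
abort probability tends to zero.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the ball of radius $\xi$ around $\lambda$. Fix $\xi,\gamma,s$ small,
and then $\theta$ small. For large $N$, the bracket in \eqref{eq:main} then falls
short of the first term of $\rc$ by as little as we wish. By \eqref{eq:xi},
$\eps_{\rm PE}$ is exponentially small. Take
$\eps_{\rm EC}=\eps_{\rm PA}=e^{-s^2n}$, which costs $O(sn)$ nats.

With probability tending to one, at most $2b^2\theta n$ blocks contain a position that
was already drawn in step 3. Alice discloses $K$ for these, and aborts if there are
more. For honest devices the other blocks are independent, so Slepian--Wolf coding
gives
\[
 \leak\le n\big[H(K|K'M)+2b^2\theta\ln|K|+s^2+o(1)\big].
\]
The claim now follows from Theorem~\ref{thm:main}. \qed
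\end{proof}

Thus every noise level at which $\rc>0$ is also tolerated against general attacks. For
sequential devices and $b=1$, the theorem of \cite{SaRe26} loses less entropy to
sampling than ours. What is new here is $b>1$, and parallel devices for every $b$.

\subsection{An application: advantage distillation against general attacks}
\label{sec:chsh}

Let the inputs be uniform bits and the outputs be bits. A round is \emph{won} if
$a\oplus a'=xy$, and the CHSH value is $\cC=8\Pr[\text{won}]-4$. We use all four input
pairs for the key, as in \cite{AGM06}; the benefit of several key bases against
quantum adversaries was shown in \cite{sch21}.

The block map is Maurer's repetition code \cite{mau93}, brought to DIQKD in
\cite{TLR20}. Both parties announce their $b$ inputs. Alice draws a uniform bit $K$ and
announces the $b$ bits $a_l\oplus K$. Bob adds $a'_l\oplus x_ly_l$ to the $l$-th bit. If
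his $b$ results agree, he announces this and takes their value as $K'$. Otherwise both
set their key symbol to $0$.

It is known that an overlap between Eve's states governs this code \cite{SLT22}. When
all input pairs are used, we can bound the overlap tightly in closed form.

\begin{lemma}\label{lem:chsh}
Let $c_0=(4+3\sqrt2)/8$. If $\sigma\in\cQ$ has CHSH value $\cC\ge2$, then
$S_b(\sigma)\ge\frac12[c_0(\cC-2)]^b$.
\end{lemma}

\begin{proof}
We begin with the reduction of \cite{pir09}, used for this code in \cite{TLR20,BMB26}.
By Naimark's theorem and Jordan's lemma, the attack is a mixture of two-qubit attacks
with observables in the plane of the Pauli operators $Z$ and $X$. We give Eve the label
of the component. Flipping both outputs by a public random bit does not change what $M$
reveals, and amounts to conjugation by $Y\otimes Y$. So we may take each two-qubit state
to be invariant under $Y\otimes Y$, and give Eve its purification. None of this increases
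$S_b$.

Given the label and the inputs, the two winning outcomes have the same probability $p/2$.
They leave Eve with pure states, whose overlap has modulus $f$. Tell Eve whether all
rounds of the block are won. If they are, then $K$ is uniform given $M$ and the labels,
and her two states have overlap $f_*=\prod_lf_l$. Her entropy is then
$\ln2-h(\frac{1+f_*}2)\ge f_*^2/2$, where $h$ is the binary entropy. Hence
$S_b(\sigma)\ge\frac12(\Ex[pf^2])^b$, with the average over labels and inputs. By
linearity it suffices to prove
\begin{equation}\label{eq:overlap}
 \Ex_{x,y}[pf^2]\ge c_0(\cC-2)
\end{equation}
for a single two-qubit attack with $\cC>2$.

Choose local axes in the plane so that $\langle ZZ\rangle=t_1\ge0$,
$\langle XX\rangle=t_2\ge0$ and $\langle ZX\rangle=\langle XZ\rangle=0$. Put
$t=t_1+t_2-1$. From $(1-ZZ)(1-XX)\ge0$ we get $-\langle YY\rangle\ge t$. Let $A$ be Alice's
observable and $B$ be Bob's times $(-1)^{xy}$. Let $A^\perp,B^\perp$ be their rotations by
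$\pi/2$ in the plane. The matrix element of the state between the two winning outcomes has
modulus $pf/2$ and real part $\frac14\langle A^\perp B^\perp-YY\rangle$. Since
$\Ex\,p=(4+\cC)/8$, Cauchy--Schwarz gives
\[
 \Ex[pf^2]\ge\frac{2G^2}{4+\cC},\qquad G=\Ex\langle A^\perp B^\perp-YY\rangle .
\]
So we must show that $2G^2\ge c_0(\cC-2)(\cC+4)$.

Write the two parties' observables as $\cos\phi_x\,Z+\sin\phi_x\,X$ and
$\cos\phi'_y\,Z+\sin\phi'_y\,X$, and put
\[
 P=\sum_{x,y}(-1)^{xy}\cos\phi_x\cos\phi'_y,\qquad
 R=\sum_{x,y}(-1)^{xy}\sin\phi_x\sin\phi'_y .
\]
Then $\cC=t_1P+t_2R$ and $G\ge t+(t_2P+t_1R)/4$. The bound
$t_1P+t_2R\le2\sqrt{t_1^2+t_2^2}$ of \cite{HHH95} holds for all real $t_1,t_2$, so
$P^2+R^2\le4$. As $\cC>2$, both $P$ and $R$ are positive, and by symmetry we may assume
$P\ge R$. Since $t_1,t_2\le1$,
\[
 \cC\le\cC':=P+tR,\qquad G\ge t+\frac{tP+R}4=t+\frac{t\cC'+(1-t^2)R}4 .
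\]
In particular $0<t\le1$ and $\cC'\le2\sqrt2$. Put $v=\cC'-2>0$. From $P\le2-R^2/4$ we get
$tR\ge v+R^2/4$. This gives $R\ge v/t$, and then $R\ge v/t+v^2/(4t^3)$. Therefore
\begin{equation}\label{eq:G}
 G\ge\frac{3t}2+\frac v{4t}+\frac{v^2(1-t^2)}{16t^3}.
\end{equation}
Let $r=4/(\cC'+2)$, so that $r_0:=2\sqrt2-2\le r<1$. From $\cC'\le2\sqrt{1+t^2}$ we get
$t\ge t_0:=\sqrt{v/r}$. On $[t_0,1]$ we have $v\le t^2$, so the right side of \eqref{eq:G}
has derivative at least $\frac32-\frac14-\frac3{16}>0$ in $t$. Also
$r^2(1-t_0^2)=r^2+4r-4\ge4(r-r_0)$. Evaluating at $t_0$, we obtain
\[
 \frac G{t_0}\ge\frac32+\frac r4+\frac{r-r_0}4=g_0+\frac{r-r_0}2,
 \qquad g_0=1+\frac1{\sqrt2}.
\]
Now $g_0^2=c_0(2+r_0)$ and $g_0>c_0$. Hence $G^2\ge t_0^2\,c_0(2+r)$, which reads
$2G^2\ge c_0(\cC'-2)(\cC'+4)$. As $\cC'\ge\cC$, this proves \eqref{eq:overlap}. \qed
\end{proof}

As in \cite{SR08}, let the honest devices share a maximally entangled pair with
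depolarizing noise $Q$. With the optimal CHSH measurements, $\cC=2\sqrt2(1-2Q)$.

\begin{theorem}\label{thm:chsh}
Suppose that
\[
 Q<Q^*=\frac{5-3\sqrt2}7\approx10.82\%,\quad\text{that is,}\quad
 \cC>\frac{24-6\sqrt2}7\approx2.216 .
\]
Then for a suitable $b$ the protocol produces $\Omega(N)$ key bits and is
$e^{-\Omega(N)}$-secure against sequential and parallel attacks, with an honest abort
probability that tends to zero. If $Q\ge Q^*$ and $\cC\ge2$, then $\rc<0$ for every $b$.
\end{theorem}

\begin{proof}
An honest round is lost with probability $q=(4-\cC)/8\le\frac14$, independently of the
inputs and of Alice's output. With $p_{\rm acc}=q^b+(1-q)^b$ we have
$H(K|K'M)=p_{\rm acc}\,h(q^b/p_{\rm acc})$, so
\[
 bq^b\ln3\le H(K|K'M)\le q^b\big(1+b\ln(1/q)\big).
\]
The condition $Q<Q^*$ is equivalent to $c_0(\cC-2)>q$. In that case Lemma~\ref{lem:chsh}
gives $\rc>0$ for large $b$, and Corollary~\ref{cor:lift} applies.

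For the converse we use a convex-combination attack \cite{AGM06,far21}. With probability
$p=(\cC-2)/(2\sqrt2-2)$ Eve supplies the ideal devices, which win with probability
$p_0=(2+\sqrt2)/4$. Otherwise she supplies, uniformly at random, one of the eight
deterministic strategies with $\cC=2$. This reproduces the honest distribution. Eve learns
$K$ unless all $b$ rounds are ideal and the block is accepted. Since $pp_0=c_0(\cC-2)\le q$,
\[
 S_b\le p^b\big[p_0^b+(1-p_0)^b\big]\ln2\le q^b\,\frac{\ln2}{p_0}<q^b\ln3 .
\]
Thus $\rc<0$. \qed
\end{proof}

For comparison, the protocol studied in \cite{SR08} tolerates $7.1\%$, and that of
\cite{tan22} tolerates $9.33\%$. Protocols with more settings have been studied numerically
against collective attacks: \cite{SLT22} reports $9.56\%$, and \cite{HTB24} improves on it.
We do not claim that $Q^*$ is the best threshold over all protocols.
Corollary~\ref{cor:lift} applies equally to those protocols wherever $\rc>0$.

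\section{Conclusion}

We have extended the finite-key bound of Scarani and Renner to general device-independent
attacks, for every block length and every two-way block map, at the price of sampling.
Lemma~\ref{lem:df} takes the place of the de Finetti theorem that was missing in
\cite{SR08}. Lemma~\ref{lem:acc} accumulates entropy without any time order, which is why
parallel devices are covered too. With the closed-form bound of Lemma~\ref{lem:chsh}, the
tolerance to depolarizing noise against general attacks rises to $10.82\%$. The key rates
obtained are positive but very small, and an explicit value of $L$ for $b\ge2$ remains to be
found.

\begin{thebibliography}{99}
\bibitem{aci07} A. Ac\'{\i}n, N. Brunner, N. Gisin, S. Massar, S. Pironio, V. Scarani,
Phys. Rev. Lett. 98, 230501 (2007).
\bibitem{pir09} S. Pironio, A. Ac\'{\i}n, N. Brunner, N. Gisin, S. Massar, V. Scarani,
New J. Phys. 11, 045021 (2009).
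\bibitem{SR08} V. Scarani, R. Renner, Security bounds for quantum cryptography with finite
resources, Proc. TQC 2008.
\bibitem{ren07} R. Renner, Nature Phys. 3, 645 (2007).
\bibitem{CKR09} M. Christandl, R. K\"onig, R. Renner, Phys. Rev. Lett. 102, 020504 (2009).
\bibitem{VV14} U. Vazirani, T. Vidick, Phys. Rev. Lett. 113, 140501 (2014).
\bibitem{DFR20} F. Dupuis, O. Fawzi, R. Renner, Commun. Math. Phys. 379, 867 (2020).
\bibitem{ADFRV18} R. Arnon-Friedman, F. Dupuis, O. Fawzi, R. Renner, T. Vidick,
Nature Commun. 9, 459 (2018).
\bibitem{tan22} E.Y.-Z. Tan et al., Quantum 6, 880 (2022).
\bibitem{TLR20} E.Y.-Z. Tan, C.C.-W. Lim, R. Renner, Phys. Rev. Lett. 124, 020502 (2020).
\bibitem{SLT22} M. Stasiuk, N. L\"utkenhaus, E.Y.-Z. Tan, arXiv:2212.06975.
\bibitem{HTB24} T.A. Hahn, E.Y.-Z. Tan, P. Brown, arXiv:2408.12313.
\bibitem{BMB26} R. Bhavsar, J. Moon, J. Bae, arXiv:2602.05870.
\bibitem{SW23} M. Sandfuchs, R. Wolf, arXiv:2306.07364.
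\bibitem{SaRe26} M. Sandfuchs, R. Renner, Device-independent quantum key distribution secure
against memory effects, arXiv:2612.45487.
\bibitem{JMS20} R. Jain, C.A. Miller, Y. Shi, IEEE Trans. Inf. Theory 66, 5567 (2020).
\bibitem{vid17} T. Vidick, Parallel DIQKD from parallel repetition, arXiv:1703.08508.
\bibitem{MD25} A. Marwah, F. Dupuis, arXiv:2507.03991.
\bibitem{win16} A. Winter, Commun. Math. Phys. 347, 291 (2016).
\bibitem{dup23} F. Dupuis, Privacy amplification and decoupling without smoothing,
IEEE Trans. Inf. Theory 69, 7784 (2023).
\bibitem{petz} D. Petz, Commun. Math. Phys. 105, 123 (1986).
\bibitem{JRSWW} M. Junge, R. Renner, D. Sutter, M.M. Wilde, A. Winter,
Ann. Henri Poincar\'e 19, 2955 (2018).
\bibitem{CS14} A. Chailloux, G. Scarpa, Proc. ICALP 2014.
\bibitem{JPY14} R. Jain, A. Pereszl\'enyi, P. Yao, Proc. CCC 2014.
\bibitem{BH13} F.G.S.L. Brand\~ao, A.W. Harrow, Quantum de Finetti theorems under local
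measurements with applications, Proc. STOC 2013.
\bibitem{sto69} E. St{\o}rmer, J. Funct. Anal. 3, 48 (1969).
\bibitem{mcc67} C.A. McCarthy, Israel J. Math. 5, 249 (1967).
\bibitem{ric15} \'E. Ricard, H\"older estimates for the noncommutative Mazur maps,
Arch. Math. 104, 37 (2015).
\bibitem{FL13} R.L. Frank, E.H. Lieb, J. Math. Phys. 54, 122201 (2013).
\bibitem{AGM06} A. Ac\'{\i}n, N. Gisin, L. Masanes, Phys. Rev. Lett. 97, 120405 (2006).
\bibitem{sch21} R. Schwonnek et al., Nature Commun. 12, 2880 (2021).
\bibitem{mau93} U.M. Maurer, IEEE Trans. Inf. Theory 39, 733 (1993).
\bibitem{HHH95} R. Horodecki, P. Horodecki, M. Horodecki, Phys. Lett. A 200, 340 (1995).
\bibitem{far21} M. Farkas et al., Phys. Rev. Lett. 127, 050503 (2021).
\end{thebibliography}
\end{document}
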